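\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Frobenius Problem, Residue Classes, and Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the Beck--Diaz--Robins bound
\[ g(a,b,c) \leq \tfrac12 \left( \sqrt{abc\,(a+b+c)} - a - b - c \right) \]
for the \emph{Frobenius number} of pairwise coprime positive integers, that is, for the largest integer which is not a nonnegative integer combination of $a,b,c$. The earlier proofs count representations and estimate Fourier-Dedekind sums. Ours multiplies two simple inequalities: one is Sylvester's, and the other comes from a single division with remainder. The same argument determines for which triples with common factors the bound remains true. Finally, it yields a slightly stronger form of a refinement due to Williams and Haijima.
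\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 11D07, 11D04, 11B13.

\section{Introduction}

Let $a_1 \leq a_2 \leq \dots \leq a_n$ be positive integers with greatest common divisor $1$. Call an integer \emph{representable} if it equals $m_1a_1+\dots+m_na_n$ with integers $m_k \geq 0$, and let $g(a_1,\dots,a_n)$ be the largest integer that is not. Thus $g \geq -1$, with equality when $a_1=1$. If all $m_k$ are required to be positive, the corresponding number is
\[ f(a_1,\dots,a_n) = g(a_1,\dots,a_n) + a_1+\dots+a_n . \]
The formula $g(a_1,a_2)=a_1a_2-a_1-a_2$ is usually attributed to Sylvester \cite{sylvester}. For $n \geq 3$ much of the literature concerns upper bounds; see, for instance, \cite{brauer,chen,erdos,rodseth,vitek}.

The paper of Beck, Diaz, and Robins \cite{bdr} culminates in its Theorem 9, which in terms of $g$ reads
\begin{equation}\label{bound}
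 g(a_1,\dots,a_n) \leq \tfrac12 \left( \sqrt{a_1a_2a_3\,(a_1+a_2+a_3)} - a_1-a_2-a_3 \right).
\end{equation}
This is the theorem we reprove. The original argument expresses the number of representations through Fourier-Dedekind sums, converts these into sums of sawtooth functions, applies the Cauchy--Schwarz inequality, and estimates a root of the resulting quadratic. Williams and Haijima \cite{wh} found an error in one of the estimates. They recovered (\ref{bound}) by correcting the computation and treating the pairs with $a_1a_2 \leq 32$ separately. They also showed that (\ref{bound}) is false if one assumes only $\gcd(a_1,\dots,a_n)=1$; their proof is for pairwise coprime $a_k$.

Our proof uses none of the counting formulas or sums of \cite{bdr}. Write $a,b,c$ for $a_1,a_2,a_3$. Up to terms of lower order, Sylvester's formula gives $2g \leq a(b+c)$, and a look at the residue classes modulo $c$ gives $2g \leq bc$. The product of these two bounds is less than $abc\,(a+b+c)$. Both estimates are of a classical kind. What we have not found in the literature is the observation that their product is all that (\ref{bound}) requires.

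Sections \ref{divSec} and \ref{boundSec} contain the whole proof, and the other two sections are supplements. In Section \ref{commonSec} we determine how far pairwise coprimality can be relaxed, and in Section \ref{whSec} we derive the refined bound of \cite{wh}.

\section{The division method}\label{divSec}

As in Brauer and Shockley \cite{shockley}, we bound $g$ one residue class at a time. Let $m$ be one of the $a_k$, and suppose that every class modulo $m$ contains a representable integer $w \leq M$. If $t>M-m$ lies in the class of $w$, then $t-w$ is a multiple of $m$ greater than $-m$. Hence $t-w\geq 0$ and $t$ is representable. Therefore
\begin{equation}\label{classes}
 g(a_1,\dots,a_n) \leq M-m .
\end{equation}
The following lemma supplies small representatives.

\begin{lemma}\label{half}
Suppose that $0,u,v$ are pairwise incongruent modulo $m$ and that $\gcd(u,m)=1$. Then every class modulo $m$ contains a number $iu+jv$ with integers $i,j \geq 0$ and $i+j \leq m/2$.
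\end{lemma}

\begin{proof}
After multiplying by the inverse of $u$ modulo $m$, we may assume that $u=1$ and $2 \leq v \leq m-1$. The claim is that the sums of exactly $k=\lfloor m/2 \rfloor$ terms from $\{0,1,v\}$ cover all classes. Modulo $m$, the reflection $x \mapsto 1-x$ turns this set into $\{1,0,m+1-v\}$, and it turns a $k$-term sum $y$ into $k-y$. So the claims for $v$ and for $m+1-v$ are equivalent, and we may assume that $v \leq (m+1)/2$.

Given $0 \leq x \leq m-1$, write $x=jv+i$ with $0 \leq i \leq v-1$. If $j=0$, then $i+j \leq v-1<m/2$. If $j \geq 1$, then
\[ 2(i+j) \leq i+(v-1)+2j = x+1-(j-1)(v-2) \leq m . \qedhere \]
\end{proof}

\noindent\emph{Remark.} The statement of Lemma \ref{half} is not new. When $v$ is also coprime to $m$, for example, it follows from the Cauchy--Davenport--Chowla theorem. Normalizing a three-element set to $\{0,1,v\}$ and dividing by $v$ is likewise a familiar device; compare \cite[Lemma 3.2]{hegarty}.

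\section{The Frobenius bound}\label{boundSec}

Let $a \leq b \leq c$ be pairwise coprime. From now on we write
\[ g=g(a,b,c), \qquad s=a+b+c, \qquad T=2g+s . \]
Since $g \geq -1$, the number $T$ is positive, and for three variables (\ref{bound}) says that $T^2 \leq abcs$. If $b=1$, then $T=c$ and $abcs=c(c+2)$, so there is nothing to prove. Otherwise $a<b<c$.

The numbers $0,b,\dots,(a-1)b$ meet every class modulo $a$. Thus (\ref{classes}) gives Sylvester's bound $g \leq ab-a-b$, and
\begin{equation}\label{first}
 T \leq 2ab+c-a-b = a(b+c-1)-(a-1)(c-b) \leq a(b+c-1) .
\end{equation}
By Lemma \ref{half}, every class modulo $c$ contains a representable number $ia+jb \leq (i+j)b \leq bc/2$. Thus (\ref{classes}) gives $g \leq bc/2-c$, and
\begin{equation}\label{second}
 T \leq bc+a+b-c \leq bc+a .
\end{equation}
Multiplying (\ref{first}) by (\ref{second}) and using $b+c-1 \leq bc$, we get
\begin{equation}\label{product}
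 T^2 \leq abc\,(b+c-1)+a^2(b+c-1) \leq abc\,(a+b+c-1) < abcs .
\end{equation}
Further generators cannot increase $g$, so we have proved

\begin{theorem}[Beck--Diaz--Robins]\label{main}
Let $a_1 \leq \dots \leq a_n$ be positive integers, $n \geq 3$, with $a_1,a_2,a_3$ pairwise coprime. Then {\rm (\ref{bound})} holds. Equivalently,
\[ f(a_1,\dots,a_n) \leq \tfrac12 \left( \sqrt{a_1a_2a_3\,(a_1+a_2+a_3)} + a_1+a_2+a_3 \right) + a_4+\dots+a_n . \]
\end{theorem}

\noindent\emph{Remarks.} 1. Estimates like (\ref{second}) are well known. Erd\H{o}s and Graham \cite{erdos} bounded $g$ by covering the classes modulo $a_n$ with the help of Kneser's theorem. Chen, Hu, Mao, and Zhang \cite{chen} recently sharpened their method to give, for distinct $a_k$,
\[ g(a_1,\dots,a_n) \leq a_{n-1}\left\lceil \frac{a_n}{n-1} \right\rceil - a_n - 1 . \]

2. The closest earlier result is Vitek's bound \cite{vitek}, which for $a<b<c$ reads
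\[ g(a,b,c) \leq \tfrac12 (b-1)(c-2)-1 . \]
It implies $T\leq bc+a$. So (\ref{product}) also shows that Theorem \ref{main} follows from the results of Sylvester and Vitek, both of which are quoted in \cite{bdr}. Our proof does not rely on Vitek's theorem, since Lemma \ref{half} takes its place.

\section{The case of common factors}\label{commonSec}

Now assume only that $a<b<c$ and $\gcd(a,b,c)=1$. To repeat (\ref{product}) we need the two inequalities $T \leq bc+a$ and $T \leq a(b+c-1)$. Common factors are handled by a standard observation, which underlies Brauer's bound \cite{brauer}.

\begin{lemma}\label{box}
Let $\gcd(m,u,v)=1$ and $d=\gcd(m,u)$. Then every class modulo $m$ contains a number $iu+jv$ with $0 \leq i<m/d$ and $0 \leq j<d$.
\end{lemma}

\begin{proof}
Let $x$ be an integer. Since $v$ is invertible modulo $d$, there is a $j$ in the given range for which $d$ divides $x-jv$. The numbers $iu$ with $0 \leq i<m/d$ run through all multiples of $d$ modulo $m$, so one of them is congruent to $x-jv$.
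\end{proof}

First let $d=\gcd(a,c)$. If $d=1$, the proof of (\ref{second}) applies unchanged. Otherwise $d \geq 2$, and $c/d \geq 2$ because $d \leq a<c$. By Lemma \ref{box}, every class modulo $c$ contains a representable number $ia+jb$ with
\[ i+j \leq \frac cd+d-2 = \frac c2-\frac12\,(d-2)\left(\frac cd-2\right) \leq \frac c2 . \]
So $T \leq bc+a$ in every case.

Next let $d=\gcd(a,b)$, and suppose that $a$ does not divide $b$. If $d=1$, the proof of (\ref{first}) applies unchanged. Otherwise both $d$ and $a/d$ are at most $a/2$. Lemma \ref{box} with $m=a$, together with (\ref{classes}), gives $g \leq (a/2-1)(b+c)-a$, whence
\[ T \leq a(b+c-1)-b-c . \]
Thus (\ref{product}) holds whenever $a$ does not divide $b$.

Finally, suppose that $a$ divides $b$ and $b \geq 4a$. Then $\gcd(a,c)=1$, so $g \leq ac-a-c$ and $T<2ac$. Hence $T^2<4a^2c^2 \leq abc^2<abcs$. Together these cases prove

\begin{theorem}\label{general}
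Let $a_1<a_2<a_3 \leq \dots \leq a_n$ be positive integers with $\gcd(a_1,a_2,a_3)=1$ and $a_2 \notin \{2a_1,3a_1\}$. Then {\rm (\ref{bound})} holds.
\end{theorem}

\noindent\emph{Remarks.} 1. The triples $a \leq b \leq c$ with $\gcd(a,b,c)=1$ that Theorem \ref{general} omits are those with $b \in \{a,2a,3a,c\}$. For them the generator $b$ is redundant, so $g=ac-a-c$ by Sylvester's formula. Therefore (\ref{bound}) holds for such a triple if and only if
\[ \bigl( (2a-1)c+b-a \bigr)^2 \leq abc\,(a+b+c) . \]
This settles all triples. Each of the four families contains a counterexample, namely
\[ (2,2,5), \qquad (3,6,19), \qquad (5,15,221), \qquad (6,7,7). \]
The second of these is due to Williams and Haijima \cite{wh}.

2. The hypothesis $\gcd(a_1,a_2,a_3)=1$ cannot be dropped for $n \geq 4$; compare \cite{wh}. If this greatest common divisor exceeds $1$, then $a_4-1$ and $a_4-2$ are not both representable, so $g(a_1,\dots,a_n)$ has no bound in terms of $a_1,a_2,a_3$ alone.

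\section{The Williams--Haijima bound}\label{whSec}

Let $a \leq b \leq c$ be pairwise coprime again. The corrected Fourier-Dedekind computation in \cite{wh} gives
\[ T^2 \leq \tfrac23\, abcs+\tfrac13\, s^2+\tfrac83\,(ab+bc+ca) . \]
We show that the last term can be omitted. Put $\delta=c-a-b$, so that Sylvester's bound reads $T \leq 2ab+\delta$.

If $\delta \geq 0$, then
\[ cs = 2(a+b)^2+3(a+b)\delta+\delta^2 \geq 8ab+6\delta+\delta^2 . \]
Since also $s \geq \delta$ and $ab \geq 1$, we obtain
\[ \tfrac23\, abcs+\tfrac13\, s^2 \geq 4a^2b^2+4ab\,\delta+\delta^2 \geq T^2 . \]

If $\delta<0$, we may set aside the triple $(1,1,1)$, for which $T=1$. Then $a<b<c<a+b$, so $a \geq 2$ and $0,b,c$ are pairwise incongruent modulo $a$. Lemma \ref{half} with $m=a$, together with (\ref{classes}), gives $g \leq ac/2-a$. Put $e=b-a-1 \geq 0$. Then $s \geq 3(a+1)+2e$, and so
\[ T \leq (a+1)c+e+1 \leq \tfrac13\, cs+1 . \]
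Multiplying by $T \leq 2ab$ gives $T^2 \leq \frac23 abcs+2ab$. Moreover $2ab \leq \frac13 s^2$, because $s^2 \geq 3(ab+bc+ca) \geq 9ab$. We arrive at

\begin{theorem}
Under the hypotheses of Theorem \ref{main}, and with $s=a_1+a_2+a_3$,
\[ g(a_1,\dots,a_n) \leq \frac12 \left( \sqrt{ \frac{s\,(s+2a_1a_2a_3)}{3} } - s \right) . \]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{bdr} M. Beck, R. Diaz, and S. Robins, The Frobenius problem, rational polytopes, and Fourier-Dedekind sums, \emph{J. Number Theory} {\bf 96} (2002), 1--21.

\bibitem{brauer} A. Brauer, On a problem of partitions, \emph{Amer. J. Math.} {\bf 64} (1942), 299--312.

\bibitem{shockley} A. Brauer and J. E. Shockley, On a problem of Frobenius, \emph{J. Reine Angew. Math.} {\bf 211} (1962), 215--220.

\bibitem{chen} L. Chen, T. Hu, Y. Mao, and G. Zhang, A sharp upper bound for the Frobenius number, arXiv:2610.32219.

\bibitem{erdos} P. Erd\H{o}s and R. L. Graham, On a linear diophantine problem of Frobenius, \emph{Acta Arith.} {\bf 21} (1972), 399--408.

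\bibitem{hegarty} P. Hegarty, On the possible orders of a basis for a finite cyclic group, arXiv:0906.5484.

\bibitem{rodseth} \"O. J. R\"odseth, Two remarks on linear forms in non-negative integers, \emph{Math. Scand.} {\bf 51} (1982), 193--198.

\bibitem{sylvester} J. J. Sylvester, Mathematical questions with their solutions, \emph{Educational Times} {\bf 41} (1884).

\bibitem{vitek} Y. Vitek, Bounds for a linear diophantine problem of Frobenius, \emph{J. London Math. Soc.} (2) {\bf 10} (1975), 79--85.

\bibitem{wh} A. Williams and D. Haijima, Considering a classical upper bound on the Frobenius number, arXiv:2312.15227.

\end{thebibliography}

\end{document}
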